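\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=black,linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmapprox}{Theorem \ref{thm:approx}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{cons}[thm]{Construction}

\newcommand{\acts}{\curvearrowright}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

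\begin{document}
\begin{center}
{\LARGE\bf A short proof of product separability\\[4pt] for special cube complexes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short, self-contained proof of Shepherd's theorem that products of convex-cocompact subgroups are separable for every virtually special action on a CAT(0) cube complex. The original proof starts from the case of three subgroups and runs several nested inductions involving projections and orthogonal complements. We replace all of this by a cancellation lemma in the profinite completion of a right-angled Coxeter group. No earlier theorem on the separability of subgroups or their products is used.
\end{abstract}
\tableofcontents

\bigskip
\section{Introduction}

Our purpose is to give a short proof of the following theorem of Shepherd \cite[Theorem 1.1]{Shepherd24}.

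\begin{thm}\label{thm:main}
Suppose that a group $G$ has a virtually special action on a CAT(0) cube complex $\wt{X}$. Then $K_1K_2\cdots K_n$ is separable in $G$ for all convex-cocompact subgroups $K_1,\dots,K_n<G$.
\end{thm}

The terms have the same meaning as in \cite{Shepherd24}. A non-positively curved cube complex is \emph{special} if it maps by a local isometry to the Salvetti complex of a right-angled Artin group, possibly of infinite rank. The action is \emph{virtually special} if some finite-index subgroup of $G$ acts freely with special quotient. A subgroup is \emph{convex-cocompact} if it preserves a non-empty convex subcomplex and has finitely many orbits of cubes there. A subset of $G$ is \emph{separable} if it is closed in the profinite topology. The action of $G$ need not be cocompact, and $\wt{X}$ need not be locally finite or finite dimensional.

For cocompact actions, the case $n=1$ is due to Haglund--Wise \cite[Corollary 7.9]{HaglundWise08}, the case $n=2$ to Reyes \cite[Theorem A.1]{Reyes23}, and the case $n=3$ to Shepherd \cite[Proposition 4.13]{Shepherd23}.

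The prototype for arbitrary $n$ is the theorem of Ribes--Zalesskii on products of finitely generated subgroups of a free group \cite{RibesZalesskii93}. This special case of Theorem \ref{thm:main} has several other proofs, including those of Herwig--Lascar \cite{HerwigLascar00} and Auinger--Steinberg \cite{AuingerSteinberg05}. Minasyan extended it to quasiconvex subgroups of hyperbolic groups in which all such subgroups are separable \cite{Minasyan06}. There are further extensions by Minasyan--Mineh for relatively hyperbolic groups \cite{MinasyanMineh} and by Mineh--Spriano for stable subgroups \cite{MinehSpriano}.

As far as we know, the proof in \cite{Shepherd24} is the only previous proof of Theorem \ref{thm:main} in full. It encodes a product as a chain of subcomplexes, called a route, and inducts on the length of the route, taking the theorem for $n=3$ as its base case. The inductive step contains a further double induction, in which routes are modified by means of the Bridge Theorem and orthogonal complements. The proof below has a single induction, which starts from the empty product. It uses CAT(0) geometry only to embed a special group in a right-angled Artin group.

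\subsection{Ideas in the proof}

Routine reductions let us replace $G$ by a finitely generated right-angled Coxeter group $W$. We then study equations $x_1\cdots x_n=1$ in the profinite completion $\wh{W}$, where $x_i$ lies in the closure of a convex set $Y_i\subset W$ containing $1$. We call such an equation a \emph{polygon}; it is a profinite counterpart of a closed route. A polygon is \emph{approximable} if $(x_1,\dots,x_n)$ is a limit of solutions of the same equation in $Y_1\times\cdots\times Y_n$, and it is \emph{cocompact} if each $Y_i$ has finitely many orbits under its stabilizer. Product separability follows quickly from the next statement.

\begin{thmapprox}
In a finitely generated right-angled Coxeter group, every cocompact polygon is approximable.
\end{thmapprox}

First suppose that each $Y_i$ is the subgroup $W_{S_i}$ spanned by a set $S_i$ of standard generators. If some $x_i$ is a product of elements that need fewer generators, we split it into these factors. This may lengthen the polygon a great deal, but it cannot go on forever. The main point is that \emph{elements which cannot be split behave like single letters}. A non-empty word representing $1$ in $W$ contains two equal letters that commute with everything between them \cite{Tits69}. In the same way, if no $x_i$ splits, then some $x_k$ can be commuted up to some $x_l$ with $S_k\subset S_l$, and absorbed into it (Lemma \ref{lem:cancel}). Splitting and absorbing reduce any such polygon to the empty one, and approximations can be carried back through both moves. For general $Y_i$, we relabel the edges of the Cayley graph by the hyperplanes of a finite quotient. This puts us in the previous situation, in a larger right-angled Coxeter group.

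Several of the tools are borrowed. Relabelling by hyperplanes is the basic construction of \cite{HaglundWise08}, and Lemma \ref{lem:partner} is modelled on the wall projections of \cite[\S3.B]{HaglundWise12}. The two actions in Section \ref{sec:cocompact} are forms of Shepherd's imitator \cite{Shepherd23}, or equivalently of the canonical completion of \cite{HaglundWise08}; for reflection groups see also \cite{Scott78,Haglund08}. Words whose letters are sets of generators, with splitting and absorption moves, appear in the work of Baudisch, Martin-Pizarro and Ziegler on the model theory of right-angled buildings \cite{BMZ17}. What we believe to be new is the cancellation lemma in $\wh{W}$, and its use in place of an induction on $n$.

\subsection{Structure of the paper}

Section \ref{sec:prelims} fixes notation. Section \ref{sec:polygons} defines polygons and their relabellings. Section \ref{sec:standard} contains the cancellation lemma and treats the case $Y_i=W_{S_i}$. We deduce Theorem \ref{thm:approx} in Section \ref{sec:cocompact}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

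\bigskip
\section{Preliminaries}\label{sec:prelims}

\subsection{Convexity and right-angled groups}

\begin{defn}(Convexity in graphs)\\
A non-empty set $Y$ of vertices in a connected graph is \emph{convex} if every geodesic with endpoints in $Y$ has all its vertices in $Y$. We identify $Y$ with the subgraph that it spans. If a group acts on the graph, then a subgroup is \emph{convex-cocompact} if it preserves a convex subgraph and has finitely many orbits of vertices and edges there.
\end{defn}

\begin{defn}(Right-angled groups)\\
Let $\Gamma$ be a simplicial graph with vertex set $V$. The \emph{right-angled Artin group} $A_\Gamma$ is generated by $V$, subject to the relations that adjacent generators commute. Adding the relations $s^2=1$ for $s\in V$ gives the \emph{right-angled Coxeter group} $W$. Each group acts on the left of its Cayley graph with respect to $V$, and convexity refers to this graph.

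For $S\subset V$ we put $W_S=\langle S\rangle<W$. This subgroup is convex, and $W_S\cap V=S$. We write $\lk(s)$ for the set of neighbours of $s$ in $\Gamma$, and $\st(s)=\lk(s)\cup\{s\}$.
\end{defn}

The Cayley graph of $A_\Gamma$ is the 1-skeleton of the universal cover $\wt{X}_\Gamma$ of the Salvetti complex $X_\Gamma$, whose squares correspond to the commutation relations. In Section \ref{sec:proof} we use two textbook facts about cube complexes (see \cite[Proposition II.4.14]{BridsonHaefliger99} and \cite[Chapter 3]{WiseRiches}).
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The 1-skeleton of a convex subcomplex of a CAT(0) cube complex is convex in the ambient 1-skeleton.
\item\label{C2} A local isometry of connected non-positively curved cube complexes is $\pi_1$-injective, and its lift to universal covers is an equivariant isomorphism onto a convex subcomplex.
\end{enumerate}

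\subsection{Profinite completions}

From now on, $W$ denotes a right-angled Coxeter group with finite generating set $V$.

\begin{nota}
Let $\wh{W}$ be the profinite completion of $W$. We use the same symbol for an element of $W$ and its image in $\wh{W}$, and for $P\subset W$ we write $\ol{P}$ for the closure of its image. Any finite quotient $W\to Q$ extends continuously to $\wh{W}$. When $Q$ is understood, $[x]$ is the image of $x\in\wh{W}$, and $Q_S$ is the image of $W_S$. For $q\in Q$ we abbreviate $q[x]$ to $qx$.

A statement holds for \emph{sufficiently fine} $Q$ if it holds whenever the kernel of $W\to Q$ lies in some fixed finite-index subgroup. Finitely many such statements can be arranged to hold at once.
\end{nota}

A set $P\subset W$ is separable if and only if every $g\in W$ that lies in $\ol{P}$ belongs to $P$. The sets $P$ and $\ol{P}$ have the same image in each $Q$. If $x\in\wh{W}-\ol{P}$, then $[x]$ lies outside this image for sufficiently fine $Q$. Finally, $\ol{P_1\cdots P_n}=\ol{P_1}\cdots\ol{P_n}$ by compactness.

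\bigskip
\section{Polygons}\label{sec:polygons}

In this section we define polygons, and we show how a finite quotient of $W$ turns any polygon into a standard one.

\begin{defn}(Polygons)\\
A \emph{polygon} in $W$ is a sequence of \emph{sides} $(x_1,Y_1),\dots,(x_n,Y_n)$, with $n\geq0$, such that each $Y_i\subset W$ is a convex set containing $1$, each $x_i$ lies in $\ol{Y_i}$, and $x_1\cdots x_n=1$ in $\wh{W}$. It is \emph{standard} if each $Y_i$ has the form $W_{S_i}$. It is \emph{cocompact} if each $Y_i$ is preserved, with finitely many orbits, by some subgroup of $W$.

Given a finite quotient $Q$, a \emph{$Q$-approximation} of the polygon is a choice of elements $y_i\in Y_i$ with
$$y_1\cdots y_n=1\text{ in }W\qquad\text{and}\qquad[y_i]=[x_i]\text{ for all }i.$$
The polygon is \emph{approximable} if it has a $Q$-approximation for every finite quotient $Q$.
\end{defn}

\begin{defn}(The hyperplane group)\\
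Let $Q$ be a finite quotient of $W$. A \emph{hyperplane of type $s\in V$} is a pair
$$h_s(q)=(s,\,qQ_{\st(s)}),\qquad q\in Q.$$
One should picture it as dual to the edge from $q$ to $qs$. By definition,
\begin{equation}\label{parallel}
h_s(qt)=h_s(q)\qquad\text{for all }t\in\st(s).
\end{equation}
The \emph{hyperplane group} $U$ of $Q$ is the right-angled Coxeter group generated by the finitely many hyperplanes, two of which are declared adjacent exactly when their types are adjacent.
\end{defn}

\begin{lem}\label{lem:lambda}
There is a continuous map $\lambda:Q\times\wh{W}\to\wh{U}$ such that
$$\lambda(q,s)=h_s(q)\qquad\text{and}\qquad\lambda(q,xy)=\lambda(q,x)\,\lambda(qx,y)$$
for all $q\in Q$, $s\in V$ and $x,y\in\wh{W}$.
\end{lem}
\begin{proof}
The rule ${}^ph_s(q)=h_s(pq)$ defines an action of $Q$ by automorphisms on $U$, and hence on $\wh{U}$. In the profinite group $\wh{U}\rtimes Q$, equation (\ref{parallel}) gives
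$$(h_s(1),[s])\,(h_t(1),[t])=(h_s(1)h_t(1),[st])$$
whenever $s$ and $t$ are equal or adjacent. So the elements $(h_s(1),[s])$ satisfy the defining relations of $W$, and they determine a continuous homomorphism $\wh{W}\to\wh{U}\rtimes Q$ of the form $x\mapsto(\mu(x),[x])$. Take $\lambda(q,x)={}^q\mu(x)$.
\end{proof}

On a word in $V$, the map $\lambda$ lists the hyperplanes that the word crosses when read from $q$:
\begin{equation}\label{crossing}
\lambda(q,s_1s_2\cdots s_m)=h_{s_1}(q)\,h_{s_2}(qs_1)\cdots h_{s_m}(qs_1\cdots s_{m-1}).
\end{equation}

\begin{cons}(Relabelling a polygon)\label{cons:relabel}\\
Given a polygon $(x_1,Y_1),\dots,(x_n,Y_n)$ and a finite quotient $Q$, put $q_0=1$ and
$$q_i=[x_1\cdots x_i],\qquad z_i=\lambda(q_{i-1},x_i),\qquad\cH_i=\{h_s(q_{i-1}y)\mid s\in V\text{ and }y,ys\in Y_i\}.$$
Lemma \ref{lem:lambda} gives $z_1\cdots z_n=\lambda(1,1)=1$. Every $y\in Y_i$ is joined to $1$ by a path in $Y_i$, so $\lambda(q_{i-1},y)\in U_{\cH_i}$ by (\ref{crossing}). Hence $z_i\in\ol{U_{\cH_i}}$ by continuity. Thus $(z_1,U_{\cH_1}),\dots,(z_n,U_{\cH_n})$ is a standard polygon in $U$.
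\end{cons}

\bigskip
\section{Cancellation in standard polygons}\label{sec:standard}

In this section we prove that standard polygons are approximable. Throughout, we consider a standard polygon $(x_1,W_{S_1}),\dots,(x_n,W_{S_n})$.

\begin{defn}(Splitting)\\
A side $(x,W_S)$ \emph{splits} if $x\in\ol{W_{R_1}}\cdots\ol{W_{R_m}}$ for some $m\geq0$ and some proper subsets $R_1,\dots,R_m\subsetneq S$. In particular, a side with $x=1$ splits.
\end{defn}

\begin{defn}(The sets $T_{ij}$)\label{defn:T}\\
For $1\leq i<j\leq n$, put
$$T_{ij}=T_{ji}=\left\{s\in S_i\cap S_j\;\middle|\;x_{i+1}\cdots x_{j-1}\in\ol{W_{S_i}}\;\ol{W_{\lk(s)}}\;\ol{W_{S_j}}\right\}.$$
Informally, these are the types of the hyperplanes that meet both side $i$ and side $j$. Note that $T_{ij}$ depends only on $S_i$, $S_j$ and the elements $x_m$ with $i<m<j$.
\end{defn}

\begin{lem}\label{lem:partner}
If side $k$ does not split, then $T_{kl}=S_k$ for some $l\neq k$.
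\end{lem}
\begin{proof}
Choose $Q$ so fine that
\begin{equation}\label{choiceQ}
[x_{i+1}\cdots x_{j-1}]\notin Q_{S_i}Q_{\lk(s)}Q_{S_j}\qquad\text{whenever }i<j\text{ and }s\in(S_i\cap S_j)-T_{ij},
\end{equation}
and apply Construction \ref{cons:relabel}. Here $\cH_i$ consists of the hyperplanes $h_s(q)$ with $s\in S_i$ and $q\in q_{i-1}Q_{S_i}=q_iQ_{S_i}$.

Suppose that a hyperplane of type $s$ lies in $\cH_i\cap\cH_j$, where $i<j$. Then $s\in S_i\cap S_j$, and $q_iaQ_{\st(s)}=q_{j-1}bQ_{\st(s)}$ for some $a\in Q_{S_i}$ and $b\in Q_{S_j}$. Since $Q_{\st(s)}=Q_{\{s\}}Q_{\lk(s)}$, we get
$$[x_{i+1}\cdots x_{j-1}]=q_i^{-1}q_{j-1}\in aQ_{\st(s)}b^{-1}\subset Q_{S_i}Q_{\lk(s)}Q_{S_j}.$$
So $s\in T_{ij}$ by (\ref{choiceQ}).

Define a homomorphism $\theta:U\to W$ by sending each hyperplane in $\cH_k$ to its type and every other hyperplane to $1$, and extend it continuously to $\wh{U}\to\wh{W}$. By the previous paragraph, $\theta(z_l)\in\ol{W_{T_{kl}}}$ for all $l\neq k$. By (\ref{crossing}), we have $\theta(\lambda(q_{k-1},x))=x$ for all $x\in W_{S_k}$, so $\theta(z_k)=x_k$ by continuity. Applying $\theta$ to $z_1\cdots z_n=1$ therefore expresses $x_k$ as a product of elements of the groups $\ol{W_{T_{kl}}}$ with $l\neq k$. As side $k$ does not split, the subsets $T_{kl}\subset S_k$ cannot all be proper.
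\end{proof}

\begin{lem}(Cancellation)\label{lem:cancel}\\
Suppose that $n\geq1$ and that no side splits. Then there are $k\neq l$ such that $S_k\subset S_l$, and such that $W_{S_k}$ commutes elementwise with $W_{S_m}$ for every $m$ strictly between $k$ and $l$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:partner} there are pairs $k\neq l$ with $T_{kl}=S_k$. Choose one with $|k-l|$ minimal, and let $i=\min(k,l)$ and $j=\max(k,l)$. Certainly $S_k\subset S_l$. Given $s\in S_k$ and $i<m<j$, we will show that $S_m\subset\lk(s)$.

Since $s\in T_{ij}$, we can write $x_{i+1}\cdots x_{j-1}=acb$ with $a\in\ol{W_{S_i}}$, $c\in\ol{W_{\lk(s)}}$ and $b\in\ol{W_{S_j}}$. This gives a second standard polygon
$$(a^{-1},W_{S_i}),\ (x_{i+1},W_{S_{i+1}}),\ \dots,\ (x_{j-1},W_{S_{j-1}}),\ (b^{-1},W_{S_j}),\ (c^{-1},W_{\lk(s)}).$$
Number its sides $i,\dots,j+1$, and write $T'$ for its sets from Definition \ref{defn:T}. Side $m$ is unchanged, so Lemma \ref{lem:partner} gives $r\neq m$ with $T'_{mr}=S_m$. If $i\leq r\leq j$, then $T'_{mr}=T_{mr}$ and $|m-r|<j-i$, contradicting minimality. Hence $r=j+1$, and $S_m=T'_{mr}\subset\lk(s)$.
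\end{proof}

\begin{prop}\label{prop:standard}
In a finitely generated right-angled Coxeter group, every standard polygon is approximable.
\end{prop}
\begin{proof}
Fix a finite quotient $Q$. Let $n_d$ be the number of sides with $|S_i|=d$. We induct on the tuple $(n_{|V|},\dots,n_1,n_0)$ in the lexicographic order, which is a well-order. There is nothing to prove for the empty polygon, so let $n\geq1$.

Suppose that some side $k$ splits, say $x_k=a_1\cdots a_m$ with $a_r\in\ol{W_{R_r}}$ and $R_r\subsetneq S_k$. Replace this side by $(a_1,W_{R_1}),\dots,(a_m,W_{R_m})$. The tuple decreases, so the new polygon has a $Q$-approximation. Multiplying together its entries for the $m$ new sides gives a $Q$-approximation of the original polygon.

Suppose that no side splits, and take $k,l$ from Lemma \ref{lem:cancel}. Assume that $k<l$, the other case being symmetric. By continuity $x_k$ commutes with $x_{k+1},\dots,x_{l-1}$. So we obtain a polygon by deleting side $k$ and replacing $x_l$ with $x_kx_l\in\ol{W_{S_l}}$. Again the tuple decreases, so this polygon has a $Q$-approximation, with entry $v$ for side $l$ and entries $y_i$ for $i\neq k,l$. Choose any $y_k\in W_{S_k}$ with $[y_k]=[x_k]$, and put $y_l=y_k^{-1}v\in W_{S_l}$. Then $[y_l]=[x_l]$, and $y_1\cdots y_n=1$ because $y_k$ commutes with $y_{k+1},\dots,y_{l-1}$.
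\end{proof}

\bigskip
\section{Cocompact polygons}\label{sec:cocompact}

To approximate a cocompact polygon we relabel it, apply Proposition \ref{prop:standard}, and read the result back in $W$. The following lemma ensures that we stay inside the sets $Y_i$ when doing so. It is a version of \cite[Corollary 4.8]{Shepherd23}, which has a direct proof in our setting.

\begin{lem}\label{lem:fine}
Let $Y\subset W$ be a convex set containing $1$, and let $K<W$ preserve $Y$ with finitely many orbits. For sufficiently fine $Q$, the following hold for all $y,y'\in Y$ and $s\in V$.
\begin{enumerate}
\item\label{it:embed} If $[y]=[y']$, then $Ky=Ky'$.
\item\label{it:osc} If $h_s([y])=h_s([y'])$ and $ys\in Y$, then $y's\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Passing to a subgroup of index at most two, we may assume that all elements of $K$ have even length. For $y\in Y$ and $s\in V$, put
$$y\circ s=\begin{cases}ys&\text{if }ys\in Y,\\y&\text{otherwise.}\end{cases}$$
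Clearly $(y\circ s)\circ s=y$. If $s$ and $t$ are adjacent, then by convexity $Y$ meets the 4-cycle $y\langle s,t\rangle$ in a vertex, an edge or the whole cycle, and both $s$ and $t$ preserve this intersection. In the first two cases one of them fixes it pointwise, and in the third both act by right multiplication. In all cases they commute, so $\circ$ extends to a right action of $W$ on $Y$.

This action commutes with the left action of $K$, so it descends to the finite set $K\backslash Y$. Let $Q$ be any finite quotient through which the action on $K\backslash Y$ factors. Let $o\in K\backslash Y$ be the orbit of $1$. Following a path in $Y$ from $1$ to $y$ shows that $o\circ y=Ky$ for all $y\in Y$. This proves \ref{it:embed}.

In \ref{it:osc} we have $[y']=[yw]$ for some $w\in W_{\st(s)}$, and so $Ky'=(Ky)\circ w$. The generator $s$ moves $Ky$, because $ys\in Y$ and $ysy^{-1}$ has odd length. Since $w$ commutes with $s$, it follows that $s$ also moves $Ky'$. Hence $y's\in Y$.
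\end{proof}

\begin{thm}\label{thm:approx}
In a finitely generated right-angled Coxeter group, every cocompact polygon is approximable.
\end{thm}
\begin{proof}
Let $(x_1,Y_1),\dots,(x_n,Y_n)$ be a cocompact polygon in $W$. It is enough to find $Q$-approximations for sufficiently fine $Q$, so assume that Lemma \ref{lem:fine}\ref{it:osc} holds for every $Y_i$. Let $q_i$, $z_i$ and $\cH_i$ be as in Construction \ref{cons:relabel}.

For $w\in W$ and a hyperplane $h$ of type $s$, put
$$w*h=\begin{cases}ws&\text{if }h=h_s([w]),\\w&\text{otherwise.}\end{cases}$$
By (\ref{parallel}), the condition $h=h_s([w])$ is unaffected when $w$ is multiplied on the right by a generator in $\st(s)$. Hence $(w*h)*h=w$, and hyperplanes of adjacent types give commuting maps. So $*$ extends to a right action of $U$ on the set $W$. As $[w*h]$ depends only on $[w]$ and $h$, this descends to an action on the finite set $Q$, which extends continuously to $\wh{U}$. We have $q*\lambda(q,x)=qx$, by (\ref{crossing}) for $x\in W$ and by continuity for $x\in\wh{W}$. In particular, $q_{i-1}*z_i=q_i$.

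Apply Proposition \ref{prop:standard} to the standard polygon $(z_1,U_{\cH_1}),\dots,(z_n,U_{\cH_n})$ and to the finite quotient of $U$ given by its action on $Q$. We obtain $u_i\in U_{\cH_i}$ with $u_1\cdots u_n=1$ and $q_{i-1}*u_i=q_i$. Define elements of $W$ by
$$p_i=1*(u_1\cdots u_i)\qquad\text{and}\qquad y_i=p_{i-1}^{-1}p_i.$$
Then $p_0=p_n=1$ and $[p_i]=q_i$, so $y_1\cdots y_n=1$ and $[y_i]=[x_i]$.

It remains to show that $y_i\in Y_i$. Since $p_i=p_{i-1}*u_i$ and $1\in Y_i$, it suffices to check that each $h\in\cH_i$ maps $p_{i-1}Y_i$ into itself. Write $h=h_s(q_{i-1}y)$ with $y,ys\in Y_i$, and suppose that $h$ moves $p_{i-1}y'$, where $y'\in Y_i$. Then $h=h_s(q_{i-1}y')$, so $h_s([y])=h_s([y'])$. By Lemma \ref{lem:fine}\ref{it:osc}, the element $(p_{i-1}y')*h=p_{i-1}y's$ lies in $p_{i-1}Y_i$.
\end{proof}

\begin{cor}\label{cor:coxeter}
In a finitely generated right-angled Coxeter group, every product of convex-cocompact subgroups is separable.
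\end{cor}
\begin{proof}
Let $P=K_1\cdots K_n$ be such a product in $W$, and suppose that $g\in W$ lies in $\ol{P}$. Write $K_i=a_iL_ia_i^{-1}$, where $L_i$ acts with finitely many orbits on a convex set $Y_i$ containing $1$. Note that $L_i\subset Y_i$. Spelling out $g^{-1}$ and the $a_i^{\pm1}$ as words in $V$ gives $Pg^{-1}=C_1\cdots C_m$, where each $C_j$ is either one of the $L_i$ or a singleton $\{s\}$ with $s\in V$.

Since $1\in\ol{Pg^{-1}}$, there are $x_j\in\ol{C_j}$ with $x_1\cdots x_m=1$. Pair $x_j$ with $Y_i$ if $C_j=L_i$, and with $\{1,s\}$ if $C_j=\{s\}$. This is a cocompact polygon. Take $Q$ so fine that Lemma \ref{lem:fine}\ref{it:embed} holds for each pair $Y_i,L_i$, and that $[s]\neq1$ for all $s\in V$. Theorem \ref{thm:approx} gives a $Q$-approximation $y_1,\dots,y_m$. If $C_j=\{s\}$, then $y_j=s$. If $C_j=L_i$, then $y_j\in Y_i$ has the same image in $Q$ as an element of $L_i$, so $y_j\in L_i$. Therefore $1=y_1\cdots y_m\in Pg^{-1}$, that is, $g\in P$.
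\end{proof}

\bigskip
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Only standard reductions remain. Those concerning finite index and infinite rank also occur in \cite[\S2.5 and \S7]{Shepherd24}, and the passage from Artin groups to Coxeter groups is due to Davis--Januszkiewicz \cite{DavisJanuszkiewicz00}. We include the proofs. Say that an action on a connected graph has \emph{property (PS)} if every product of convex-cocompact subgroups is separable in the acting group.

\begin{lem}\label{lem:transfer}
Let $G$ act on a connected graph $\Delta$, and let $H<G$.
\begin{enumerate}
\item\label{it:down} If $G\acts\Delta$ has (PS) and $H$ preserves a convex subgraph $\Delta'$, then $H\acts\Delta'$ has (PS).
\item\label{it:up} If $H$ has finite index and $H\acts\Delta$ has (PS), then $G\acts\Delta$ has (PS).
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{it:down}, a convex-cocompact subgroup for $H\acts\Delta'$ is also one for $G\acts\Delta$, and a subset of $H$ that is separable in $G$ is separable in $H$.

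For \ref{it:up}, we may assume by \ref{it:down} that $H$ is normal. Let $K_1,\dots,K_n<G$ be convex-cocompact. Then $L_i=K_i\cap H$ has finite index in $K_i$, so all its $G$-conjugates are convex-cocompact subgroups of $H$. The set $K_1\cdots K_n$ is a finite union of sets $L_1g_1\cdots L_ng_n$, each of which is a right translate of a product of conjugates of the $L_i$. Such a product is separable in $H$, and hence in $G$ because the index is finite. Translates and finite unions of closed sets are closed.
\end{proof}

\begin{lem}\label{lem:artin}
For every simplicial graph $\Gamma$, the action of $A_\Gamma$ on its Cayley graph has (PS).
\end{lem}
\begin{proof}
First let $\Gamma$ be finite. Let $W$ be the right-angled Coxeter group with generators $v_\epsilon$, for $v$ a vertex of $\Gamma$ and $\epsilon\in\mathbb{Z}/2$, where $u_\delta$ and $v_\epsilon$ are adjacent exactly when $u$ and $v$ are. Let $\sigma_v:A_\Gamma\to\mathbb{Z}/2$ be the exponent sum of $v$ modulo $2$, and label the edge of $\wt{X}_\Gamma$ joining $a$ to $av$ by $v_{\sigma_v(a)}$.

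Each vertex meets exactly one edge with each label, and the boundary paths of squares are exactly the paths labelled $u_\delta v_\epsilon u_\delta v_\epsilon$ with $u,v$ adjacent. Thus $W$ acts on the right of the set $A_\Gamma$ by following labels. Also, since $\wt{X}_\Gamma$ is simply connected, the element $f(a)\in W$ spelled by a path from $1$ to $a$ depends only on $a$. The map $f$ is inverse to the orbit map of $1$, so it is an isomorphism of Cayley graphs. The finite-index subgroup $B=\bigcap_v\ker\sigma_v$ preserves labels, so $f(ba)=f(b)f(a)$ for $b\in B$ and $a\in A_\Gamma$. Hence $f$ identifies the action of $B$ with the action of a subgroup of $W$ on the Cayley graph of $W$. Now Corollary \ref{cor:coxeter} and both parts of Lemma \ref{lem:transfer} give (PS) for $A_\Gamma$.

For general $\Gamma$, let $K_i<A_\Gamma$ act cocompactly on a convex subgraph $Y_i$, and let $g\notin K_1\cdots K_n$. Pick vertices $a_i\in Y_i$. The edges of the $Y_i$ involve only finitely many generators. Choose a finite induced subgraph $\Lambda\subset\Gamma$ that contains these generators and satisfies $g,a_1,\dots,a_n\in A_\Lambda$. Then $Y_i\subset A_\Lambda$ by connectedness, and $K_i\subset Y_ia_i^{-1}\subset A_\Lambda$. Killing the generators outside $\Lambda$ gives a retraction $A_\Gamma\to A_\Lambda$ that does not increase distances. So geodesics of $A_\Lambda$ are geodesics of $A_\Gamma$, and the $K_i$ are convex-cocompact in $A_\Lambda$. By the finite case, some finite quotient of $A_\Lambda$ separates $g$ from $K_1\cdots K_n$. Composing with the retraction gives the required finite quotient of $A_\Gamma$.
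\end{proof}

\begin{thmmain}
Suppose that a group $G$ has a virtually special action on a CAT(0) cube complex $\wt{X}$. Then $K_1K_2\cdots K_n$ is separable in $G$ for all convex-cocompact subgroups $K_1,\dots,K_n<G$.
\end{thmmain}
\begin{proof}
By \ref{C1}, it suffices to prove (PS) for the action of $G$ on the 1-skeleton $\Delta$ of $\wt{X}$. Take a finite-index subgroup $H<G$ that acts freely, together with a local isometry $\wt{X}/H\to X_\Gamma$. By \ref{C1} and \ref{C2}, we may identify $H$ with a subgroup of $A_\Gamma$, and $\Delta$ with an $H$-invariant convex subgraph of the Cayley graph of $A_\Gamma$. Then $H\acts\Delta$ has (PS) by Lemmas \ref{lem:artin} and \ref{lem:transfer}\ref{it:down}, and so $G\acts\Delta$ has (PS) by Lemma \ref{lem:transfer}\ref{it:up}.
\end{proof}

\end{document}
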